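\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathscr{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toP}{\to_P}
\newcommand{\wk}{\rightsquigarrow}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Isotonic correction of an estimator of a multivariate\\ monotone function with flat regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Westling, van der Laan and Carone showed that projecting an estimator onto the monotone functions on a lattice has no first-order effect when the true function is Lipschitz and increases at a linear rate. They left open what happens when it has flat regions. We answer this question in every dimension. If the initial error process converges weakly to a continuous limit, then for every monotone true function the corrected error converges, in $L_1$ and at almost every point, to the isotonic regression of that limit within each flat piece. For every continuous true function, we also find the limit law of the supremal error and the exact asymptotic coverage of the corrected confidence band. These limits exist even though the corrected process usually has no weak limit in the supremum norm. Indeed, for initial limits of full support, it has one if and only if the true function is strictly increasing in some coordinates and free of the others. For estimators without a weak limit, such as kernel smoothers, we obtain the same $L_1$ expansion under a condition on the true function that is both necessary and sufficient.
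\end{abstract}

\section{Introduction}

\subsection{Background}

An estimator $\theta_n$ of a monotone function $\theta_0$ is often built one point at a time, and then it need not be monotone. A convenient repair is to replace it by its isotonic regression $\theta_n^*$ over a fine lattice. The main theorem of Westling, van der Laan and Carone (2020, Theorem 2; henceforth WLC) states that $\theta_n^*-\theta_n$ is uniformly negligible at the rate of convergence of $\theta_n$. It assumes a weak form of stochastic equicontinuity, and that the slopes of $\theta_0$ are bounded above and bounded away from zero.

The lower bound rules out common situations. A dose--response surface may have a plateau, and a covariate may have no effect, or have one on only part of the domain. WLC pose as an open problem the exact asymptotic behavior of the corrected estimator and confidence band when $\theta_0$ has flat regions. In several dimensions these regions can be complicated. There may be uncountably many, of different dimensions, and together they may fill a nowhere dense set of positive measure.

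\subsection{Contribution and organization of the article}

We solve this problem without any assumption on the number or shape of the flat regions. Our results are as follows.
\begin{enumerate}
\item Suppose that the initial error process has a continuous weak limit $Z$. In Theorem~\ref{thm:main}, we show that:
\begin{enumerate}
\item for every monotone $\theta_0$, the corrected error converges in $L_1$ and at almost every point to $DZ$, where $D$ performs a separate isotonic regression on each flat piece of $\theta_0$;
\item for every continuous monotone $\theta_0$, the supremum and infimum of the corrected error converge to the essential supremum and infimum of $DZ$, for which we give explicit formulas.
\end{enumerate}
\item In Theorem~\ref{thm:class}, we characterize when the two estimators are asymptotically equivalent, and when the convergence to $DZ$ is uniform.
\item In Corollary~\ref{cor:band}, we compute the asymptotic coverage of the corrected band and determine when it exceeds that of the initial band.
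\item Under the equicontinuity condition of WLC, we remove their Lipschitz assumption and show that their slope bound is necessary for uniform equivalence (Proposition~\ref{prop:equiv}). We then obtain an $L_1$ expansion that allows flat regions (Theorem~\ref{thm:kernel}).
\end{enumerate}
Section~\ref{sec:main} contains the main results, Section~\ref{sec:kern} treats estimators with no weak limit, and Section~\ref{sec:ex} gives examples. Proofs are in the appendices.

\subsection{Related work}

Limits formed by separate isotonic regressions on the sets of constancy are known on discrete domains; see Jankowski and Wellner (2009), and Anevski and Pastukhov (2017) for countable pre-ordered sets. On a fixed finite set, distinct values of $\theta_0$ are separated and the problem eventually decouples exactly. No such separation is available here. In one dimension, related limits occur for the Grenander estimator (Carolan and Dykstra, 1999) and for the least concave majorant (Beare and Moon, 2015). Dette, Kroll and Volgushev (2026) study rearrangement, rather than projection, in two models with a flat target.

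For the projection in $L_2([0,1]^d)$ itself, an abstract $L_2$ limit, namely the projection of $Z$ onto a tangent cone, follows from Zarantonello (1971) and the delta method of Fang and Santos (2019). Van Dijcke and W\"uthrich (2026) point out this route for flat segments of a univariate function. It does not account for the lattice, and it gives no information on pointwise values, suprema or bands. Chernozhukov, Fern\'andez-Val and Galichon (2009) and Chen et al.\ (2021) show that order-preserving corrections cannot lower the coverage of a band; we determine the limit of that coverage.

Two elementary ingredients are borrowed. Comparison with monotone envelopes goes back at least to Daouia and Park (2013), and Proposition~\ref{prop:equiv}(i) for $d=1$ is a lemma of Yang and Barber (2019). Our use of the min--max formula with one set held fixed is standard; see Zhang (2002).

\section{Main results}\label{sec:main}

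\subsection{Definitions and statistical setup}

Let $\T=[0,1]^d$, with the coordinatewise order and the maximum norm. Monotone means non-decreasing for this order. A set $U$ is an upper set if $s\in U$ and $s\le t$ imply $t\in U$, and lower sets are defined dually. We write $e_j$ for the coordinate vectors, $\one=(1,\dots,1)$, $\|f\|_A=\sup_A|f|$, and
\[
\osc(f;\delta):=\sup_{\|s-t\|\le\delta}|f(s)-f(t)|,\qquad \Av_\nu(f;A):=\frac1{\nu(A)}\int_A f\,d\nu .
\]

Let $\theta_0$ be monotone on $\T$ and let $\theta_n$ be an estimator of it. Let $\T_n=\prod_j\T_{n,j}$ be a finite, possibly random lattice whose factors contain $0$ and $1$, and let $\omega_n$ be the largest gap between neighbors in any factor. Denote by $\Pi_nf$ the monotone function $g$ on $\T_n$ minimizing $\sum_{t\in\T_n}[g(t)-f(t)]^2$. The corrected estimator $\theta_n^*$ is any monotone function on $\T$ that equals $\Pi_n\theta_n$ on $\T_n$. For a deterministic sequence $r_n\to\infty$, put
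\[
Z_n:=r_n(\theta_n-\theta_0),\qquad Z_n^*:=r_n(\theta_n^*-\theta_0).
\]
We assume that $Z_n$ has bounded Borel paths. Weak convergence ($\wk$) and convergence in probability are meant in the outer sense of van der Vaart and Wellner (1996). We use the following conditions:
\begin{description}
\item[(A)] $\osc(Z_n;1/r_n)\toP0$;
\item[(C)] there is $K_0>0$ such that $\theta_0(t)-\theta_0(s)\ge K_0\|t-s\|$ whenever $s\le t$;
\item[(W)] $Z_n\wk Z$ in $\ell^\infty(\T)$, where $Z$ is a random element of $C(\T)$;
\item[(G)] $r_n\omega_n\toP0$, and for each $j$ the uniform distribution $\mu_{n,j}$ on $\T_{n,j}$ converges weakly, in probability, to a fixed law $\mu_j$ with an almost everywhere positive density;
\item[(M)] $r_n\osc(\theta_0;\omega_n)\toP0$.
\end{description}
Conditions (A) and (C) are those of WLC. They state (C) for all pairs of points, but their proof uses only comparable pairs, and for $d\ge2$ no continuous function satisfies it for all pairs. Condition (W) implies (A). It holds for the asymptotically linear estimators of their Section 3.1.

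Conditions (G) and (M) concern the user's choice of lattice. Condition (M) makes the interpolation error negligible. It follows from $r_n\omega_n\toP0$ if $\theta_0$ is Lipschitz, and it can be met for any continuous $\theta_0$. For $I\subseteq\{1,\dots,d\}$ we write $\mu_I=\prod_{j\in I}\mu_j$ and $\mu_{n,I}=\prod_{j\in I}\mu_{n,j}$, omitting $I$ when it contains every coordinate.

We now describe the flat pieces of $\theta_0$. For $t\in(0,1)^d$, let
\[
I(t):=\{j:\theta_0(t+\delta e_j)=\theta_0(t)\text{ for some }\delta\neq0\}.
\]
Given $I$, write $J$ for its complement and $t=(x,y)$ with $x=t_I$ and $y=t_J$. Taking $I=I(t)$, let $F(t)$ be the interior in $(0,1)^I$ of $\{x':\theta_0(x',y)=\theta_0(t)\}$. If $I$ is empty, $(0,1)^I$ is a single point of unit mass.

\begin{lemma}\label{lem:flats}
There is a set $\mathscr R$ of full Lebesgue measure such that, for each $t=(x,y)\in\mathscr R$, we have $x\in F(t)$ and $I(x',y)=I(t)$ for all $x'\in F(t)$.
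\end{lemma}

We call the sets $F(t)\times\{y\}$, $t\in\mathscr R$, the \emph{flats} of $\theta_0$. By the lemma, they are disjoint and cover almost all of $\T$. Let $\Pi_F$ be the projection in $L_2(F,\mu_I)$ onto the functions that are monotone on $F$, and write $g(x\pm)=\lim_{\delta\downarrow0}g(x\pm\delta\one)$. For bounded Borel $h$, define
\[
Dh(t):=\big[\Pi_{F(t)}h(\cdot,y)\big](x+),\qquad t=(x,y)\in\mathscr R .
\]
In particular, $Dh(t)=h(t)$ when $I(t)$ is empty. We also define
\[
S^+(h):=\sup_{U,c}\Av_\mu\big(h;U\cap\{\theta_0<c\}\big),\qquad
S^-(h):=\inf_{L,c}\Av_\mu\big(h;L\cap\{\theta_0>c\}\big).
\]
Here $U$ and $L$ range over Borel upper and lower sets, $c$ ranges over $\mathbb R$, and intersections of measure zero are excluded.

\subsection{Properties of the projected estimator}

We first record what can be said about uniform equivalence under (A) alone.

\begin{proposition}\label{prop:equiv}
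\begin{itemize}
\item[(i)] Let $V_n:=\max\{\theta_n(s)-\theta_n(t):s,t\in\T_n,\ s\le t\}$. Then $V_n/2\le\|\theta_n^*-\theta_n\|_{\T_n}\le V_n$.
\item[(ii)] Under (A) and (C), $\|Z_n^*-Z_n\|_{\T_n}\toP0$ for arbitrary lattices. If (M) also holds, then $\|Z_n^*-Z_n\|_\T\toP0$.
\item[(iii)] If (C) fails, there is an estimator satisfying (A) whose uniform distance from the monotone functions on $\T$ is not $o_P(r_n^{-1})$.
\end{itemize}
\end{proposition}

Part (ii) contains the theorem of WLC and has no Lipschitz assumption. Part (iii) shows that going beyond (C) requires a different hypothesis or a different conclusion. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that (W) and (G) hold.
\begin{itemize}
\item[(i)] For every monotone $\theta_0$,
\[
\int_\T|Z_n^*-DZ_n|\,dt\toP0 .
\]
Moreover, $Z_n^*(t)-DZ_n(t)\toP0$ at each $t$ in a set of full measure that depends only on $\theta_0$ and $\mu$. Hence $Z_n^*\wk DZ$ in $L_1(\T)$, and jointly at any finitely many points of that set.
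\item[(ii)] If $\theta_0$ is continuous, then $S^+(h)=\esssup Dh$ and $S^-(h)=\essinf Dh$ for all $h\in C(\T)$, and
\[
\max_{\T_n}Z_n^*=S^+(Z_n)+o_P(1),\qquad \min_{\T_n}Z_n^*=S^-(Z_n)+o_P(1).
\]
In particular, $r_n\|\theta_n^*-\theta_0\|_{\T_n}\wk\|DZ\|_{L_\infty}$. Under (M), the same holds with $\T$ in place of $\T_n$.
\end{itemize}
\end{theorem}

Thus, to first order, the correction acts like an oracle that knows the flats and isotonizes within each of them. Some condition like (G) is unavoidable, since the limit depends on $\mu$ even for constant $\theta_0$. Continuity cannot simply be dropped from (ii). For $\theta_0=1_{(0,1]}$, $Z_n(t)=-t$ and an equally spaced lattice, $\max_{\T_n}Z_n^*$ is eventually $0$, whereas $DZ=-1/2$.

One might hope to deduce (ii) from weak convergence of $Z_n^*$ in $\ell^\infty(\T)$. The next theorem shows that this convergence is exceptional. Call $\theta_0$ \emph{cylindrical} if, for each $j$, it is either strictly increasing along every line in direction $e_j$ or constant along every such line. We say that $Z$ has \emph{full support} if it falls in each non-empty open subset of $C(\T)$ with positive probability.

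\begin{theorem}\label{thm:class}
Suppose that $\theta_0$ is continuous and that (W), (G) and (M) hold.
\begin{itemize}
\item[(i)] $\|Z_n^*-Z_n\|_\T\toP0$ if and only if, almost surely, $Z(s)\le Z(t)$ for all $s\le t$ with $\theta_0(s)=\theta_0(t)$.
\item[(ii)] If $\theta_0$ is cylindrical, then $DZ$ has a continuous version, to which $Z_n^*$ converges weakly in $\ell^\infty(\T)$.
\end{itemize}
Suppose in addition that $Z$ has full support.
\begin{itemize}
\item[(iii)] $\|Z_n^*-Z_n\|_\T\toP0$ if and only if $\theta_0$ is strictly increasing in each coordinate. Also, $\int|Z_n^*-Z_n|\,dt\toP0$ if and only if $I(t)$ is empty for almost every $t$.
\item[(iv)] If $\theta_0$ is not cylindrical, no subsequence of $Z_n^*$ converges weakly in $\ell^\infty(\T)$.
\end{itemize}
\end{theorem}

The proofs rest on two further lemmas. The first reduces the projection to lower-dimensional slices. Let $\Pi_n^I$ denote isotonic regression in $x=t_I$, performed separately for each $y=t_J$. For $f$ on $\T_n$, put $\underline f(x,y)=\min_{y'\ge y}f(x,y')$ and $\overline f(x,y)=\max_{y'\le y}f(x,y')$.

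\begin{lemma}\label{lem:slice}
\begin{itemize}
\item[(a)] $\Pi_n^I\underline f\le\Pi_nf\le\Pi_n^I\overline f$. Consequently,
\[
\|\Pi_nf-\Pi_n^If\|_{\T_n}\le\max\{f(s)-f(t):s,t\in\T_n,\ s\le t,\ s_I=t_I\}.
\]
\item[(b)] If all increments of $f$ between lattice neighbors in direction $e_j$ are at most $a\ge0$, the same is true of $\Pi_nf$.
\end{itemize}
\end{lemma}

The second lemma is the key to Theorem~\ref{thm:main}(ii). The sets in the definition of $S^+$ can be far thinner than the mesh, so the lattice average over such a set need not be close to its $\mu$-average. Nevertheless, the largest lattice average cannot be much larger than the largest $\mu$-average. Write $S^+_\nu$ for $S^+$ with $\nu$ in place of $\mu$, and $\lambda$ for Lebesgue measure.

\begin{lemma}\label{lem:compare}
Let $\theta_0$ and $h$ be continuous. Let $\nu=\prod_j\nu_j$ be a product probability measure on $\T$ with $|\nu_j[0,u]-u|\le\eta$ for all $j$ and all $u\in[0,1]$. Then $S^+_\nu(h)\le S^+_\lambda(h)+d\osc(h;2\eta)$.
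\end{lemma}

\subsection{Confidence bands}

Let $[\ell_n,u_n]$ be a band such that $\|r_n(\theta_n-\ell_n)-\gamma\|_\T\toP0$ and $\|r_n(u_n-\theta_n)-\gamma\|_\T\toP0$ for a continuous function $\gamma>0$. Let $\ell_n^*$ and $u_n^*$ be the corrections of its limits. If (W) holds with $Z$ centered Gaussian, the initial band has asymptotic coverage $p:=P(|Z|\le\gamma\text{ on }\T)$.

\begin{corollary}\label{cor:band}
Suppose that $\theta_0$ is continuous, that (W) holds with $Z$ centered Gaussian, and that (G) holds. Then
\[
P(\ell_n^*\le\theta_0\le u_n^*\text{ on }\T_n)\longrightarrow p^*:=P\big(S^+(Z-\gamma)\le0\le S^-(Z+\gamma)\big)\ge p .
\]
Under (M), the coverage on $\T$ has the same limit. If there is no open box on which $\theta_0$ is free of some coordinate, then $p^*=p$. If there is such a box and $Z$ has full support, then $p^*>p$.
\end{corollary}

The functional $S^+$ can be estimated without locating the flats, by the rescaling device of D\"umbgen (1993) and Hong and Li (2018). Take $s_n\to\infty$ with $s_n/r_n\to0$, and put
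\[
\widehat S^+(h):=\max_{\T_n}\big[\Pi_n(s_n\theta_n+h)-s_n\theta_n\big].
\]
Replacing $\theta_n$ by $\theta_0$ changes this by at most $2s_n\|\theta_n-\theta_0\|_\T=o_P(1)$. Theorem~\ref{thm:main}(ii), applied to $\theta_0+h/s_n$ at rate $s_n$, therefore gives $\widehat S^+(h)\toP S^+(h)$ for each continuous $h$. The same construction estimates $S^-$.

\section{Refined results for estimators with no weak limit}\label{sec:kern}

Kernel smoothers often satisfy (A) but not (W). For them, we replace (C) by a condition that allows flats:
\begin{description}
\item[(P)] for almost every $t$, $\partial_j\theta_0(t)>0$ for all $j\notin I(t)$.
\end{description}
The derivatives exist almost everywhere for any monotone function. Condition (P) requires no uniform lower bound, and it holds, for example, if $\theta_0$ is piecewise polynomial.

\begin{theorem}\label{thm:kernel}
Let the factors of $\T_n$ be deterministic and equally spaced, with $r_n\omega_n\to0$, so that $\mu=\lambda$. Then
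\[
\int_\T|Z_n^*-DZ_n|\,dt\toP0
\]
for every estimator satisfying (A) and $\int Z_n^2\,dt=O_P(1)$ if and only if (P) holds.

Moreover, suppose that (P) holds, that $\theta_n$ is such an estimator, and that $F$ is a $d$-dimensional flat with $\int_BZ_n\,dt\toP0$ for every closed box $B\subset F$. Then $\int_F|Z_n^*|\,dt\toP0$.
\end{theorem}

\section{Illustrative examples}\label{sec:ex}

\subsection{Example 1: A G-computed distribution function}

Let $\theta_0(t)=E[P(Y\le t\mid A=a_0,W)]$, as in Section 4.1 of WLC. Let $\theta_n$ be uniformly asymptotically linear with the efficient influence function $\phi_t$, and suppose that (W) holds. If $s<t$ and $\theta_0(s)=\theta_0(t)$, then $P(s<Y\le t\mid A=a_0,W)=0$ almost surely. Hence $\phi_s=\phi_t$ and $Z(s)=Z(t)$ almost surely, and by continuity this holds for all such pairs at once. By Theorem~\ref{thm:class}(i), on lattices satisfying (G) and (M) the two estimators are uniformly equivalent for every continuous $\theta_0$. The outcome distribution may have gaps or be singular.

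\subsection{Example 2: Three bivariate functions}

Take $\mu=\lambda$, let $Z$ be centered Gaussian with full support, and assume (M).

For $\theta_0(t)=t_1t_2$, the flat segments lie on the boundary. The estimators are equivalent in $L_1$ but not uniformly, and $p^*=p$.

For $\theta_0(t)=t_1+t_2\,\mathrm{dist}(t_1,C)/2$, where $C$ is a Cantor set of positive measure, the non-trivial flats are vertical lines over points of $C$. The estimators are not equivalent even in $L_1$, and yet $p^*=p$.

For $\theta_0(t)=\min(t_1,t_2)$, the flats are the horizontal and vertical segments that run from the diagonal to the upper edges. Here $p^*>p$, and
\[
\sup_\T Z_n^*\wk\sup_{0\le v\le u<1}\frac1{1-u}\max\Big\{\int_u^1Z(w,v)\,dw,\ \int_u^1Z(v,w)\,dw\Big\}.
\]
In none of the three cases does $Z_n^*$ converge weakly in $\ell^\infty(\T)$.

\subsection{Example 3: A kernel density estimator}

Let $\theta_0$ be a density on $\mathbb R$ with a bounded, continuous second derivative. Suppose that it is monotone on $[0,1]$ and satisfies (P) there. Let $\theta_n$ be a kernel estimator with a smooth, symmetric, compactly supported kernel and bandwidth $b_n\asymp n^{-1/5}$, and let $r_n=(nb_n)^{1/2}$. Condition (A) follows from the uniform consistency of $\theta_n'$, and $E\int Z_n^2\,dt=O(1)$. For a closed interval $B$ inside a flat, $\int_BZ_n\,dt$ eventually has mean zero and variance $O(b_n)$. By Theorem~\ref{thm:kernel}, the correction removes the entire first-order $L_1$ error on each interval of constancy, and leaves the error unchanged to first order elsewhere.

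\section{Discussion}

For estimators with a continuous weak limit, the results above describe the first-order effect of isotonic correction at every continuous monotone function. When the limit is centered Gaussian with full support, a single flat segment destroys uniform equivalence. It takes flat segments covering a set of positive measure to destroy $L_1$ equivalence, and flat segments filling a box to change the coverage of a band.

Some questions remain. Our limits hold for fixed $\theta_0$ and are not uniform over nearly flat functions. Under (A) alone, we obtain an $L_1$ expansion in the presence of flats, but not the law of the supremal error. Finally, Corollary~\ref{cor:band} covers the correction of a band of variable width, but not a band of variable width recentered at $\theta_n^*$.

\appendix

\section{Proofs of Lemma~\ref{lem:slice} and Proposition~\ref{prop:equiv}}\label{app:prelim}

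We use the following standard properties of isotonic regression $\Pi$, on a lattice or on a flat (Robertson, Wright and Dykstra, 1988). The monotone function $\Pi f$ is characterized by
\begin{equation}\label{eq:vi}
\int(f-\Pi f)(g-\Pi f)\le0\quad\text{for all monotone square-integrable }g .
\end{equation}
The map $\Pi$ preserves order, commutes with positive scaling and with the addition of constants, and is a contraction in $L_1$ and in the supremum norm. For upper sets $U$,
\begin{equation}\label{eq:upper}
\int_U(f-\Pi f)\le0,\quad\text{with equality if }U=\{\Pi f>a\}\text{ for some }a\ge-\infty .
\end{equation}
On a lattice, with $U$ and $L$ ranging over the upper and lower sets that contain $t$,
\begin{equation}\label{eq:minmax}
\Pi f(t)=\max_U\min_L\Av(f;U\cap L)=\min_L\max_U\Av(f;U\cap L).
\end{equation}
The reflection that replaces each function $f$ by $-f(\one-\cdot)$ preserves our hypotheses and exchanges upper and lower bounds. We often prove only one of the two.

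Let $\lfloor t\rfloor\le t\le\lceil t\rceil$ be the nearest lattice points below and above $t$. Monotonicity gives $\theta_n^*(\lfloor t\rfloor)\le\theta_n^*(t)\le\theta_n^*(\lceil t\rceil)$.

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:slice}]
(a) The function $\underline f$ is monotone in $y$. By order preservation, so is $\Pi_n^I\underline f$. The latter is therefore monotone on $\T_n$. As it minimizes the squared distance to $\underline f$ over a larger class, it equals $\Pi_n\underline f$, which is at most $\Pi_nf$. The upper bound is symmetric. If $v$ is the maximum in the statement, then $f-v\le\underline f$ and $\overline f\le f+v$, which gives the second claim.

(b) This is a standard comparison argument. Let $f^*=\Pi_nf$. Let $t^+$ and $t^-$ be the next and previous lattice points in direction $e_j$, taken to be $t$ when there is none. Put $\Delta(t)=[f^*(t^+)-f^*(t)-a]_+$. The functions $\max\{f^*(t),f^*(t^+)-a\}$ and $\min\{f^*(t),f^*(t^-)+a\}$ are monotone. Inserting each in \eqref{eq:vi} and adding gives
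\[
\sum_t\Delta(t)\big\{[f^*(t^+)-f^*(t)]-[f(t^+)-f(t)]\big\}\le0 .
\]
The left side is at least $\sum_t\Delta(t)^2$, so $\Delta=0$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:equiv}]
The upper bound in (i) is Lemma~\ref{lem:slice}(a) with $I$ empty. The lower bound holds because a function within $\epsilon$ of a monotone function violates monotonicity by at most $2\epsilon$. With $V_n':=\sup\{\theta_n(s)-\theta_n(t):s,t\in\T,\ s\le t\}$, it follows that
\begin{equation}\label{eq:V}
V_n'/2\le\|\theta_n^*-\theta_n\|_\T\le V_n'+\osc(\theta_n;\omega_n).
\end{equation}

For (ii), let $w_n=\osc(Z_n;1/r_n)$. Dividing the segment from $s$ to $t\ge s$ into steps of length at most $1/r_n$ gives
\[
r_n[\theta_n(s)-\theta_n(t)]\le w_n(1+r_n\|t-s\|)-K_0r_n\|t-s\| .
\]
Thus $r_nV_n\le r_nV_n'\le w_n$ whenever $w_n\le K_0$. Conditions (C) and (M) force $r_n\omega_n\toP0$, so that $r_n\osc(\theta_n;\omega_n)\toP0$ by (A) and (M). Now apply (i) and \eqref{eq:V}.

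For (iii), choose $s^k\le t^k$ with $\delta_k:=\|t^k-s^k\|>0$ and $\theta_0(t^k)-\theta_0(s^k)\le\delta_k/k$. Let $k_n\to\infty$ so slowly that $r_n\delta_{k_n}/k_n\to\infty$. Then $\theta_n(t)=\theta_0(t)-2k_n^{-1}\sum_jt_j$ satisfies (A), and $V_n'\ge\delta_{k_n}/k_n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:flats}}

We use the theorem of Chabrillac and Crouzeix (1987) that a monotone function of several real variables is Lebesgue measurable and almost everywhere differentiable.

Fix $I$. For a finite union $O$ of open rational boxes in $(0,1)^I$, let $E_O$ be the set of $y\in(0,1)^J$ for which $\theta_0(\cdot,y)$ is constant on $O$. This set is measurable, because by monotonicity constancy can be checked at rational points. Call $y$ \emph{good for $I$} if the following hold for every rational $q\in(0,1)^I$, every such $O$ and every $j\in J$:
\begin{description}
\item[(g1)] $\theta_0(q,\cdot)$ is differentiable at $y+z$ for each rational $z$ with $y+z\in(0,1)^J$;
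\item[(g2)] if $u\mapsto\theta_0(q,y+ue_j)$ is constant on a one-sided neighborhood of $0$, it is constant on a two-sided one;
\item[(g3)] if $y\in E_O$, then $y+ue_j\in E_O$ for arbitrarily small $u$ of either sign.
\end{description}
Almost every $y$ is good. For (g1), this is the theorem just quoted. The set where (g2) fails is measurable and meets each line in direction $e_j$ in a countable set. Property (g3) follows from the Lebesgue density theorem on these lines. Let $\mathscr R$ be the set of $t\in(0,1)^d$ such that $t_J$ is good for $I$, for every $I$.

Let $t\in\mathscr R$ and $c=\theta_0(t)$. Choose $I$ maximal subject to $\theta_0(\cdot,y)$ being constant near $x$, where $t=(x,y)$; the empty set has this property. Let $F$ be the interior of $\{\theta_0(\cdot,y)=c\}$, so that $x\in F$. It suffices to show that $I(x',y)=I$ for every $x'\in F$.

Clearly $I\subseteq I(x',y)$. Suppose that $\theta_0(x',y+\delta e_j)=c$ for some $j\in J$ and, say, $\delta>0$. Choose $O\subseteq F$ containing $x$ and $x'$. By (g3), $y+\delta'e_j\in E_O$ for some $\delta'\in(0,\delta)$, so that $\theta_0(\cdot,y+\delta'e_j)=c$ on $O$. Applying (g2) at a rational $q\in O$ gives $\theta_0(q,y-ue_j)=c$ for all small $u>0$. By (g3) again, $\theta_0(\cdot,y-\delta''e_j)=c$ on $O$ for some $\delta''>0$. By monotonicity, $\theta_0=c$ on $O\times\{y+ue_j:-\delta''\le u\le\delta'\}$. This contradicts the maximality of $I$. \qed

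\medskip
The set $\{t:I(t)=I\}$ is measurable. For almost every $y$, its section is, up to a null set, the union of the countably many flats $F\times\{y\}$ of type $I$. Fubini's theorem therefore gives, for integrable $f$,
\begin{equation}\label{eq:fubini}
\int f\,d\mu=\sum_I\int\sum_F\int_Ff(x,y)\,d\mu_I(x)\,d\mu_J(y).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Define
\[
D_n^-h(t):=\Pi_n(r_n\theta_0+h)(\lfloor t\rfloor)-r_n\theta_0(t),\qquad
D_n^+h(t):=\Pi_n(r_n\theta_0+h)(\lceil t\rceil)-r_n\theta_0(t).
\]
On $\T_n$ these agree, and we write $D_nh$. The maps $D_n^\pm$, $D$ and $S^\pm$ are $1$-Lipschitz for the supremum norm. We have $D_n^-Z_n\le Z_n^*\le D_n^+Z_n$, and
\begin{equation}\label{eq:en}
|D_n^\pm h|\le\|h\|_\T+\xi_n,\qquad\text{where }\xi_n(t):=r_n[\theta_0(\lceil t\rceil)-\theta_0(\lfloor t\rfloor)].
\end{equation}
Extend $\theta_0$ to $\mathbb R^d$ by clamping each coordinate to $[0,1]$. Comparing its integrals over $\T+\omega_n\one$ and $\T-\omega_n\one$ gives $\int\xi_n\,dt\le4d\|\theta_0\|_\T\,r_n\omega_n$.

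We also need a counting fact. Partition $[0,1]^k$ into $m^k$ congruent half-open cubes. If a lower set meets a cube, it contains all earlier cubes on the same diagonal. It therefore splits at most one cube on each diagonal, and the split cubes have total volume at most $k/m$. In particular, lower and upper sets have null boundaries.

\subsection*{Convergence on a flat}

\begin{lemma}\label{lem:local}
Let the lattices be deterministic and satisfy (G), and let $F\times\{y\}$ be a flat of type $I$. Let $h_n$ on $\T$ and $h$ on $[0,1]^I$ be bounded in absolute value by $K$, with
\begin{equation}\label{eq:boxes}
\int_Bh_n(\cdot,y)\,d\mu_{n,I}\to\int_Bh\,d\mu_I\quad\text{for every box }B .
\end{equation}
Assume one of the following:
\begin{itemize}
\item[($\alpha$)] all $h_n$ equal one continuous function;
\item[($\beta$)] $\osc(h_n;1/r_n)\to0$, and $\partial_j\theta_0(q,y)>0$ for all $j\in J$ and all rational $q\in F$.
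\end{itemize}
Then $g:=\Pi_Fh$ satisfies, for every $x\in F$,
\[
g(x-)\le\liminf_nD_n^-h_n(x,y)\le\limsup_nD_n^+h_n(x,y)\le g(x+).
\]
\end{lemma}

\begin{proof}
By reflection, it suffices to prove the first inequality. Let $c$ be the value of $\theta_0$ on the flat, let $y_n=\lfloor y\rfloor$, and put
\[
k_n(x'):=\min_{y'\ge y_n}\big\{r_n[\theta_0(x',y')-c]+h_n(x',y')\big\},
\]
where $y'$ ranges over lattice values. By Lemma~\ref{lem:slice}(a), $D_n^-h_n(x,y)\ge\Pi_n^Ik_n(\lfloor x\rfloor)$.

\emph{Step 1: bounds on $k_n$.} We claim that for rational $q$, uniformly over $x'\ge q$,
\begin{equation}\label{eq:kn}
k_n(x')\to\infty\ \text{ if }\theta_0(q,y)>c,\qquad
k_n(x')\ge h_n(x',y)-o(1)\ \text{ if }q\in F .
\end{equation}
By (g1), $r_n[\theta_0(q,y_n)-\theta_0(q,y)]\to0$. Since $\theta_0(x',y')\ge\theta_0(q,y_n)$, the first claim follows.

Now let $q\in F$. Under ($\alpha$), let $\rho_n=\delta$ be a small positive rational number. Under ($\beta$), let $\rho_n=\Lambda/r_n$, where $\Lambda\,\partial_j\theta_0(q,y)>2K$ for all $j\in J$. If $\|y'-y\|\le\rho_n$, the expression in braces is at least $h_n(x',y)-\osc(h_n;\rho_n)-o(1)$. Otherwise, for large $n$, we have $y'\ge y_n+\rho_ne_j$ for some $j\in J$, and the expression is at least
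\[
r_n[\theta_0(q,y_n+\rho_ne_j)-c]-K .
\]
Under ($\alpha$), this tends to infinity, because $\theta_0(q,\cdot)$ is continuous at $y+\delta e_j$ by (g1) and $j\notin I(q,y)$ by Lemma~\ref{lem:flats}. Under ($\beta$), it tends to $\Lambda\,\partial_j\theta_0(q,y)-K>K$ by (g1). In both cases it eventually exceeds $h_n(x',y)$. Finally, $\osc(h_n;\rho_n)\to0$ under ($\beta$), and it can be made arbitrarily small under ($\alpha$). This proves \eqref{eq:kn}. If $I$ is empty, the lemma follows.

\emph{Step 2: the projection within the slice.} Let $a<g(x-)$ and $W=\{x'\in F:g(x')>a\}$. For small $\delta$, the box $B_0=[x-2\delta\one,x-\delta\one]$ lies in $W$. For every lower set $L\supseteq B_0$, applying \eqref{eq:upper} to $W$ and to $W\setminus L$ gives
\begin{equation}\label{eq:kappa}
\int_{W\cap L}(h-a)\,d\mu_I\ge\int_{W\cap L}(g-a)\,d\mu_I\ge\kappa:=\int_{B_0}(g-a)\,d\mu_I>0 .
\end{equation}
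Fix $\eta>0$. Since upper sets have null boundaries, we can make two choices.
\begin{itemize}
\item Let $U$ be a finite union of boxes $[q,\one]$ with rational $q\in W$, one of these $q$ lying in $B_0$, such that $\mu_I(W\setminus U)<\eta$.
\item Let $U'$ be a finite union of boxes $[q,\one]$ with rational $q$ satisfying $\theta_0(q,y)>c$, covering $\{\theta_0(\cdot,y)>c\}$ up to measure $\eta$.
\end{itemize}
Then $U\subseteq\{\theta_0(\cdot,y)\ge c\}$, $U\cap F\subseteq W$ and $U'\cap F=\emptyset$. The level set $\{\theta_0(\cdot,y)=c\}$ differs from $F$ by a null set. Hence $U\setminus U'$ and $W$ differ by a set of measure at most $2\eta$.

By \eqref{eq:kn}, uniformly over lower sets $L\supseteq B_0$,
\begin{align*}
\int_{U\cap L}(k_n-a)\,d\mu_{n,I}&\ge\int_{(U\setminus U')\cap L}[h_n(\cdot,y)-a]\,d\mu_{n,I}-o(1)\\
&=\int_{(U\setminus U')\cap L}(h-a)\,d\mu_I-o(1)\ \ge\ \kappa-2\eta(K+|a|)-o(1).
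\end{align*}
The equality holds uniformly in $L$ by \eqref{eq:boxes}, (G) and the counting fact, since $U\setminus U'$ is a finite union of boxes. The last step uses \eqref{eq:kappa}. For small $\eta$ and large $n$, the right side is positive.

For large $n$, we also have $\lfloor x\rfloor\in U$, and every lower set containing $\lfloor x\rfloor$ contains $B_0$. Each lower set of the lattice is the trace of a lower set of the cube. Using this $U$ in \eqref{eq:minmax} therefore gives $\Pi_n^Ik_n(\lfloor x\rfloor)\ge a$. Let $a\uparrow g(x-)$.
\end{proof}

\subsection*{Proof of part (i)}

A monotone function has countably many jumps on each diagonal line, so $g(x-)=g(x+)$ almost everywhere on each flat. To pass from the flats to $\T$, we check measurability. Fix one deterministic sequence of lattices satisfying (G). For continuous $h$, Lemma~\ref{lem:local} shows that the measurable function $\limsup_nD_n^+h$ equals $\Pi_Fh$ almost everywhere on each flat. For bounded Borel $h$, approximate $h$ in $L_1(\mu)$ by continuous functions with summable errors. By the $L_1$ contraction and \eqref{eq:fubini}, this yields a measurable function with the same property on almost every flat. Averaging it over $[x,x+\delta\one]$ or $[x-\delta\one,x]$ and letting $\delta\downarrow0$ recovers $\Pi_Fh(x\pm)$. Both limits are therefore measurable in $t$, and they agree almost everywhere by \eqref{eq:fubini}.

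Apply this to a countable dense subset of $C(\T)$. By the contraction property, there is a set $\mathscr R'\subseteq\mathscr R$ of full measure on which the two limits agree for all continuous $h$. Along any deterministic lattices satisfying (G), Lemma~\ref{lem:local} now gives
\begin{equation}\label{eq:det}
D_n^\pm h(t)\to Dh(t)\qquad\text{for all }t\in\mathscr R'\text{ and }h\in C(\T).
\end{equation}
By \eqref{eq:en}, the convergence also holds in $L_1(\T)$.

It remains to pass to random $Z_n$ and random lattices, and we use the same \emph{transfer argument} again later. Let $R_n(h)\ge0$ be a remainder that is $2$-Lipschitz in $h$. Suppose that it tends to zero for each continuous $h$, along every deterministic sequence of lattices satisfying the conditions in force. Those conditions say that $r_n\omega_n$, the Kolmogorov distances between $\mu_{n,j}$ and $\mu_j$, and possibly $r_n\osc(\theta_0;\omega_n)$ tend to zero. For random lattices, these quantities are bounded by some deterministic $\epsilon_n\to0$ with probability tending to one. The supremum of $R_n(h)$ over lattices obeying this bound tends to zero, so $R_n(h)\toP0$.

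By (W), for each $\epsilon>0$ there is a finite subset of $C(\T)$ such that $Z_n$ is within $\epsilon$ of it with probability at least $1-\epsilon$ for large $n$. Hence $R_n(Z_n)\toP0$. Taking $R_n(h)=|D_n^\pm h(t)-Dh(t)|$, and then its integral over $t$, proves the two expansions. Weak convergence follows from the continuous mapping theorem. \qed

\subsection*{Proof of Lemma~\ref{lem:compare}}

We replace the factors of $\lambda$ one at a time. Single out a coordinate $j$ and write $t=(x,y)$ with $y=t_j$. Let $\rho$ be any probability measure for $x$. It suffices to show that if
\begin{equation}\label{eq:hyp}
\iint_{U\cap L}h\,dy\,d\rho(x)\le0\qquad\text{for all Borel upper sets $U$ and all }L=\{\theta_0<c\},
\end{equation}
then, for all such sets,
\begin{equation}\label{eq:goal}
\int_{U\cap L}h\,d(\rho\otimes\nu_j)\le\osc(h;2\eta)\,(\rho\otimes\nu_j)(U\cap L).
\end{equation}
Indeed, we may start from $h-S_\lambda^+(h)$ and subtract the constant $\osc(h;2\eta)$ after each of the $d$ steps.

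We may assume that $(\rho\otimes\nu_j)\{\theta_0=c\}=0$. This excludes only countably many $c$, and they can be approached from below. Let $\phi(x)$ be the length of the section $L_x$; it is non-increasing in $x$. Put $\Phi(v)=\nu_j[0,v]$ for $v>0$, and $\Phi(0)=0$. If $\phi(x)=0$, then $L_x$ is empty, since it is relatively open. If $\phi(x)>0$, then either $\phi(x)\in L_x$ or $\theta_0(x,\phi(x))=c$. Thus $\nu_j(L_x)=\Phi(\phi(x))$ for $\rho$-almost every $x$.

\emph{Step 1: thin layers.} Let $A$ be a Borel upper set of values of $x$, and let $\beta\ge0$ be bounded and Borel with $\beta(0)=0$. We claim that
\begin{equation}\label{eq:thin}
\int_A\beta(\phi(x))\,h(x,\phi(x))\,d\rho(x)\le0 .
\end{equation}
First let $\beta$ be Lipschitz. For small $\delta$, the map $v\mapsto v-\delta\beta(v)$ is non-decreasing and takes values in $[0,v]$. Hence $\psi=\phi-\delta\beta(\phi)1_A$ is non-increasing, and $\{y\ge\psi(x)\}$ is an upper set. Apply \eqref{eq:hyp} to this set, divide by $\delta$ and let $\delta\downarrow0$. This proves \eqref{eq:thin} for Lipschitz $\beta$. It follows that the signed measure $E\mapsto\int_{A\cap\phi^{-1}(E)}h(x,\phi(x))\,d\rho$ on $(0,1]$ is non-positive, which gives the general case.

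\emph{Step 2: a decomposition.} Fix $U$, and let $\Psi(x)=1-\nu_j(U_x)$, which is non-increasing. Let $Q$ be the quantile function of $\nu_j$. Then $|Q(u)-u|\le\eta$ and $|\Phi(v)-v|\le\eta$. Writing $\phi$ for $\phi(x)$, the left side of \eqref{eq:goal} is
\[
\iint1\{\Psi(x)<u<\Phi(\phi)\}\,h(x,Q(u))\,du\,d\rho(x).
\]
On the domain of integration, $\min(u+\eta,\phi)$ lies in $[u-\eta,u+\eta]$. Replacing $Q(u)$ by this minimum changes the integral by at most the right side of \eqref{eq:goal}. It remains to show that the new integral is non-positive. Splitting at $u=\phi-\eta$, it equals
\begin{align*}
&\iint1\{\Psi(x)+\eta<y<\phi\}\,h(x,y)\,dy\,d\rho(x)\\
&\qquad+\int_0^1\int_{\{\Psi<u\}}1\{\phi-\eta\le u<\Phi(\phi)\}\,h(x,\phi)\,d\rho(x)\,du .
\end{align*}
The first term is non-positive by \eqref{eq:hyp}, applied to the upper set $\{y>\Psi(x)+\eta\}$. In the second term, each inner integral is non-positive by \eqref{eq:thin}, with $A=\{\Psi<u\}$ and $\beta(v)=1\{v-\eta\le u<\Phi(v)\}$. \qed

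\subsection*{Proof of part (ii)}

Let $h$ be continuous, and let the lattices be deterministic and satisfy (G). We show that
\begin{equation}\label{eq:chain}
\esssup Dh\le\liminf_n\max_{\T_n}D_nh\le\limsup_n\max_{\T_n}D_nh\le S^+(h)\le\esssup Dh .
\end{equation}
The first inequality follows from \eqref{eq:det}, since $D_n^-h(t)\le D_nh(\lfloor t\rfloor)$.

For the third, let $t\in\T_n$ and use $L=\{s\in\T_n:\theta_0(s)\le\theta_0(t)\}$ in \eqref{eq:minmax}. This gives $D_nh(t)\le\max_U\Av_{\mu_n}(h;U\cap L)$. Since $L=\T_n\cap\{\theta_0<c\}$ for some $c$, we obtain $\max_{\T_n}D_nh\le S^+_{\mu_n}(h)$. The map
\[
\tau(t):=(\mu_1[0,t_1],\dots,\mu_d[0,t_d])
\]
is an order-preserving homeomorphism of $\T$ that carries $\mu$ to $\lambda$. After this change of variables, Lemma~\ref{lem:compare} gives $S^+_{\mu_n}(h)\le S^+(h)+o(1)$.

For the last inequality, let $A=U\cap\{\theta_0<c\}$. Its trace on each flat is an upper subset of that flat, possibly empty. By \eqref{eq:upper} and \eqref{eq:fubini}, $\int_Ah\,d\mu\le\int_ADh\,d\mu$.

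All terms in \eqref{eq:chain} are thus equal. Reflection gives the corresponding statement for minima, and the transfer argument gives the two expansions. Finally, the extrema of $Z_n^*$ over $\T$ and over $\T_n$ differ by at most $r_n\osc(\theta_0;\omega_n)$. \qed

\section{Proof of Theorem~\ref{thm:class}}

By (W), (G) and (M), $r_n\osc(\theta_n;\omega_n)\toP0$.

\medskip\noindent\emph{Parts (i) and (iii).} For continuous $h$, compactness gives
\begin{equation}\label{eq:ties}
\sup_{s\le t}\big\{h(s)-h(t)-r_n[\theta_0(t)-\theta_0(s)]\big\}\to\max_{s\le t,\ \theta_0(s)=\theta_0(t)}[h(s)-h(t)].
\end{equation}
By the transfer argument, $r_nV_n'$ converges weakly to the right side evaluated at $h=Z$. Part (i) follows from \eqref{eq:V}. Under full support, the limit vanishes almost surely exactly when no two distinct comparable points have the same value of $\theta_0$.

By Theorem~\ref{thm:main}(i), $\int|Z_n^*-Z_n|\,dt\wk\int|DZ-Z|\,dt$. Under full support, this limit vanishes almost surely exactly when $Dh=h$ almost everywhere for all continuous $h$. That is the case if $I(t)$ is almost everywhere empty. Otherwise it fails for $h(t)=-\sum_jt_j$, by \eqref{eq:fubini}.

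\medskip\noindent\emph{Part (ii).} Let $I$ be the set of coordinates of which $\theta_0$ is free. Consider deterministic lattices and continuous $h$. Since $\theta_0$ is strictly increasing in the remaining coordinates, the limit in \eqref{eq:ties} is zero when the supremum is restricted to $s_I=t_I$. Lemma~\ref{lem:slice}(a) then gives $\|D_nh-\Pi_n^Ih\|_{\T_n}\to0$.

Suppose first that $h=k\circ\tau$ with $k$ $\Lambda$-Lipschitz; such functions are dense in $C(\T)$. Define $\tau_n$ like $\tau$, using $\mu_{n,j}$, and let $h_n=k\circ\tau_n$. Then $h_n\to h$ uniformly, and the increments of $h_n$ between neighbors in direction $e_j$ are at most $\Lambda/|\T_{n,j}|$ in absolute value. The same bound holds for $\Pi_n^Ih_n$, by Lemma~\ref{lem:slice}(b) for $j\in I$ and by the contraction property for $j\in J$. Thus
\[
|\Pi_n^Ih_n(s)-\Pi_n^Ih_n(t)|\le d\Lambda\|\tau_n(s)-\tau_n(t)\|\qquad\text{on }\T_n .
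\]
With (M), this shows that $D_n^\pm h$ is asymptotically equicontinuous on $\T$. By \eqref{eq:det}, it converges on a dense set, and so it converges uniformly to a continuous version of $Dh$. The contraction property extends this to all continuous $h$. By (W), $Z_n$ is uniformly within $o_P(1)$ of a process with continuous paths. The transfer argument and the continuous mapping theorem finish the proof.

\medskip\noindent\emph{Part (iv).} Choose $j$ such that $\theta_0$ is neither strictly increasing on all lines in direction $e_j$ nor constant on all of them, and write points as $(t_j,z)$. We claim that, after a reflection if necessary, there are $a<a'<b$, a point $t=(b,z)$ and points $t^k=(b_k,z_k)\to t$ with
\[
\theta_0(a,z)=\theta_0(b,z),\qquad\theta_0(a',z_k)<\theta_0(b_k,z_k).
\]
If some line has a non-degenerate maximal interval of constancy $[a,b]\ne[0,1]$, we may assume that $b<1$ and take $t^k=(b+1/k,z)$. Otherwise, each line is constant or strictly increasing, and both kinds occur. The set of $z$ giving constant lines is closed, so by connectedness it is not open. Some constant line $z$ is therefore a limit of strictly increasing lines $z_k$, and we take $a=0$ and $b=b_k=1$. This proves the claim.

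Let $h(s)=(a'-s_j)_+$. By Lemma~\ref{lem:slice}(a) with $I$ empty,
\[
D_n^+h(t^k)\le\max_{s\le\lceil t^k\rceil}\big\{r_n[\theta_0(s)-\theta_0(t^k)]+h(s)\big\}.
\]
The terms with $s_j\le a'$ tend uniformly to $-\infty$ in probability. The others are at most $r_n\osc(\theta_0;\omega_n)$. So $D_n^+h(t^k)\le o_P(1)$ for each fixed $k$.

Next let $s=\lfloor(a,z)\rfloor\le\lfloor t\rfloor$, and use $U=[s,\one]$ in \eqref{eq:minmax}. For any lower set $L$, each non-empty section of $U\cap L$ in direction $e_j$ is an initial segment of $\T_{n,j}\cap[s_j,1]$. Since $h$ is non-increasing in that coordinate, its average over the section is at least its average over all of $\T_{n,j}\cap[s_j,1]$. Also, $r_n[\theta_0(s)-\theta_0(t)]\toP0$ by (M). Hence
\[
D_n^-h(t)\ge\kappa-o_P(1),\qquad\text{where }\kappa:=\int_a^{a'}(a'-u)\,d\mu_j(u)>0 .
\]
On the event $\|Z_n-h\|_\T<\kappa/4$, we conclude that $Z_n^*(t)-Z_n^*(t^k)\ge\kappa/2-o_P(1)$.

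Suppose now that $Z_n^*\wk X$ in $\ell^\infty(\T)$ along a subsequence. By Lemma~\ref{lem:slice}(b), $\theta_n^*$ varies by at most $d\osc(\theta_n;\omega_n)=o_P(r_n^{-1})$ on each lattice cell. So $Z_n^*$ is within $o_P(1)$ of $C(\T)$, and $X$ is almost surely continuous. But the portmanteau theorem gives, for every $k$,
\[
P\big(X(t)-X(t^k)\ge\kappa/4\big)\ge P\big(\|Z-h\|_\T<\kappa/4\big)>0 .
\]
Letting $k\to\infty$ yields a contradiction. \qed

\section{Proof of Corollary~\ref{cor:band}}

Let $\Gamma(h)=\max\{S^+(h-\gamma),-S^-(h+\gamma)\}$. Applying Theorem~\ref{thm:main}(ii) to $\ell_n$ and to $u_n$ shows that the coverage event has the form $\{\Gamma(Z_n)+o_P(1)\le0\}$. The functional $\Gamma$ is continuous and convex, with $\Gamma(0)<0$. Gaussian measures are log-concave (Borell, 1974), and centered ones charge every ball about the origin. Hence $u\mapsto P(\Gamma(Z)\le u)$ is log-concave and positive for $u>\Gamma(0)$, and so it is continuous at $0$. This gives the limit $p^*$. Since $\min h\le S^\pm(h)\le\max h$, we have $p^*\ge p$.

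Suppose that there is no box of the stated kind. For $\delta>0$, the closed sets
\[
\{s\in[0,1-\delta]^d:\theta_0(s+\delta e_j)=\theta_0(s)\},\qquad j=1,\dots,d,
\]
then have empty interior. So there is a dense set of $s\in[0,1-\delta]^d$ for which we can choose $c$ with $\theta_0(s)<c<\min_j\theta_0(s+\delta e_j)$. The set $[s,\one]\cap\{\theta_0<c\}$ has positive measure and lies in $[s,s+\delta\one]$. Therefore $S^+(h)\ge h(s)-\osc(h;\delta)$. Letting $\delta\downarrow0$ gives $S^+(h)=\max h$ for continuous $h$. Likewise $S^-(h)=\min h$, and so $p^*=p$.

Now suppose that $\theta_0$ is free of $t_j$ on a box $[a,b]\times B$ with non-empty interior. Take a continuous $h\ge0$ supported in $[a,a+\delta]\times B$, with maximum $2\|\gamma\|_\T$. Let $A=U\cap\{\theta_0<c\}$. On any line in direction $e_j$ along which $A$ meets the support of $h$, the set $A$ contains the segment $[a+\delta,b]$. Thus
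\[
S^+(h)\le2\|\gamma\|_\T\,\frac{\mu_j[a,a+\delta]}{\mu_j[a+\delta,b]}<\min\gamma
\]
for small $\delta$. As $h\ge0$, it follows that $\Gamma(h)<0$, while $h>\gamma$ somewhere. Both properties persist in a neighborhood of $h$. Under full support, this gives $p^*>p$. \qed

\section{Proof of Theorem~\ref{thm:kernel}}

\emph{Sufficiency.} Assume (P). First let $h_n$ be deterministic Borel functions with $|h_n|\le K$ and $\osc(h_n;1/r_n)\to0$. We show that
\begin{equation}\label{eq:bounded}
\int|D_n^\pm h_n-Dh_n|\,dt\to0 .
\end{equation}
By \eqref{eq:en}, the integrand is at most $\min\{|D_n^\pm h_n-Dh_n|,2K\}+\xi_n$. By \eqref{eq:fubini} and dominated convergence, it suffices to prove that $D_n^\pm h_n-Dh_n\to0$ in measure on almost every flat $F\times\{y\}$.

By (P), we may assume that $\partial_j\theta_0(x,y)>0$ for all $j\in J$ and almost all $x\in F$. Each rational $q\in F$ lies above such an $x$, and $\theta_0(q,y)=\theta_0(x,y)$. Monotonicity then gives $\partial_j\theta_0(q,y)\ge\partial_j\theta_0(x,y)>0$, so ($\beta$) holds.

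From any subsequence, extract a further one along which $h_n(\cdot,y)$ converges weakly in $L_2([0,1]^I)$ to some $h$. Since $\osc(h_n;\omega_n)\to0$, \eqref{eq:boxes} holds. By Lemma~\ref{lem:local}, $D_n^\pm h_n\to\Pi_Fh$ almost everywhere on $F$. The functions $\Pi_Fh_n(\cdot,y)$ are monotone and uniformly bounded. Along a further subsequence they converge at all rational points of $F$, hence almost everywhere and in $L_2(F)$. Passing to the limit in \eqref{eq:vi} identifies their limit as $\Pi_Fh$. This proves \eqref{eq:bounded}.

Now let $Z_n^K$ be $Z_n$ truncated at $\pm K$. By (A), there is a deterministic $\epsilon_n\to0$ such that $\osc(Z_n^K;1/r_n)\le\epsilon_n$ with probability tending to one. Since \eqref{eq:bounded} holds for every admissible sequence, $\int|D_n^\pm Z_n^K-DZ_n^K|\,dt\toP0$. The $L_1$ contraction, equal spacing and (A) give
\begin{align*}
\int|D_n^\pm Z_n-D_n^\pm Z_n^K|\,dt&\le2^d\int|Z_n-Z_n^K|\,d\mu_n\le\frac{2^d}K\int Z_n^2\,dt+o_P(1),\\
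\int|DZ_n-DZ_n^K|\,dt&\le\frac1K\int Z_n^2\,dt .
\end{align*}
Let $K\to\infty$ and use $D_n^-Z_n\le Z_n^*\le D_n^+Z_n$.

\emph{Necessity.} If (P) fails, there are $j$ and a set $E\subseteq\mathscr R$ of positive measure on which $j\notin I(t)$ and $\partial_j\theta_0(t)=0$. Let $\Lambda_n\to\infty$ so slowly that $v_n:=\pi\Lambda_ne_j/r_n\to0$ and $r_n[\theta_0(t+v_n)-\theta_0(t)]\to0$ in measure on $E$. Take $Z_n(t)=\sin(r_nt_j/\Lambda_n)$, which is bounded and satisfies (A). It is constant on each flat that meets $E$, so $DZ_n=Z_n$ on $E$.

Since $\theta_n^*$ is monotone, $Z_n^*(t+v_n)\ge Z_n^*(t)-o(1)$ in measure on $E$. Also, $\lambda(E\setminus(E-v_n))\to0$. If the expansion held, we would obtain
\[
-Z_n(t)=Z_n(t+v_n)\ge Z_n(t)-o(1)\quad\text{in measure on }E,
\]
and hence $\int_E(Z_n)_+\,dt\to0$. But this integral tends to $\lambda(E)/\pi>0$.

\emph{The last claim.} By \eqref{eq:upper},
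\[
\int_F|DZ_n|\,dt=\int_{F\cap\{DZ_n>0\}}Z_n\,dt-\int_{F\cap\{DZ_n\le0\}}Z_n\,dt .
\]
These two sets are the traces on $F$ of an upper and a lower set. By the counting fact, for each $\epsilon>0$ there is a finite family of non-overlapping closed cubes in $F$ such that every such trace is within measure $\epsilon$ of a union of some of them. By the Cauchy--Schwarz inequality, the right side is at most $o_P(1)+2(\epsilon\int Z_n^2\,dt)^{1/2}$. Let $\epsilon\downarrow0$. \qed

\end{document}
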